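\documentclass[11pt,reqno,tbtags]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Quicksort}{\texttt{Quicksort}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Limiting Quicksort Density\\[2pt] Has a Natural Boundary}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

The limiting density $f$ of the normalized number of comparisons made by
\Quicksort{} is known to be analytic in a horizontal strip. We prove that the
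widest such strip has finite width, that $f$ is infinitely differentiable up to
its edges, and that $f$ cannot be continued across any point of either edge.
Consequently $f$ satisfies no algebraic differential equation and has no closed
form in terms of the classical special functions. We also answer a question of
Fill and Janson about sign changes: the $N$th derivative of $f$ changes sign
$N^{2+o(1)}$ times in $[0,N]$. In the positive direction, $N$ digits of the
density and of the distribution function can be computed in time polynomial
in~$N$.

\bigskip
{\small
\noindent\emph{AMS subject classifications.} Primary 68W40; secondary 30B40,
60E05, 60E10, 68P10.

\smallskip
\noindent\emph{Key words and phrases.} \Quicksort, density, natural boundary,
differential transcendence, delay equation, sign changes, exact simulation.

\smallskip
\noindent\emph{} }

\section{Introduction and summary}

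Hoare's \Quicksort~\cite{Hoare} sorts a list by comparing every key with a random
pivot and then treating the smaller and the larger keys recursively. Its cost
provides the standard example of a limit law that is known only through a
fixed-point equation. We first recall what has been learned about this law and
then describe what we add.

Let $X_n$ be the number of comparisons needed for $n$ distinct keys.
R\'egnier~\cite{Reg} and R\"osler~\cite{Roesler} proved that $(X_n-\EE X_n)/n$
converges in law to a random variable $Y$. R\"osler characterized its law, among
those with mean zero and finite variance, by
\begin{equation}\label{fix}
\begin{gathered}
Y\stackrel{\mathcal L}{=}UY+(1-U)Y^*+g(U),\\
g(u):=1+2u\ln u+2(1-u)\ln(1-u).
\end{gathered}
\end{equation}
Here $U$ is uniform on $(0,1)$, $Y^*$ is a copy of $Y$, and the three variables on
the right are independent. He also showed that $\psi(\lambda):=\EE e^{\lambda Y}$
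is entire. We write $\phi(t):=\psi(it)$, and we let $F$ be the distribution
function of $Y$.

Tan and Hadjicostas~\cite{TanH} proved that $Y$ has a density $f$. Fill and Janson
showed that $f$ and $\phi$ are Schwartz functions~\cite{FJ1} and that iteration
of~\eqref{fix} approximates them geometrically fast~\cite{FJ2}. The tails are
studied in~\cite{KnSz,Janson,FH}. The strongest regularity result known to us is
due to Zacharovas~\cite{Zach}, who proved that $\phi$ decays exponentially. Thus
\begin{equation}\label{beta}
\beta:=\sup\Bigl\{b:\int_0^\infty e^{bt}|\phi(t)|\,dt<\infty\Bigr\}
\end{equation}
is positive, and $f$ is analytic in the strip $|\Im z|<\beta$.

No formula for $f$ has been found, and the results above do not say whether one
exists. They do not even decide whether $f$ is entire: the Gumbel density is
entire, although its characteristic function decays only exponentially. Our main
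result determines the domain of $f$. We prove that
\begin{quote}
\emph{$f$ and all its derivatives are continuous on the closed strip
$|\Im z|\le\beta<1$, and every point of the two lines $\Im z=\pm\beta$ is a singular
point of~$f$}
\end{quote}
(Theorems~\ref{T:smooth} and~\ref{T:main}). It follows that neither $f$ nor $F$
satisfies an algebraic differential equation (Corollary~\ref{C:ADE}). Nor can
either be built from meromorphic functions by algebraic operations, composition,
integration and the solution of linear differential equations
(Remark~\ref{R:closed}).

The reason can be described informally. An even split, $U\approx\frac12$, doubles the
frequency of an oscillation of $f$ and displaces it by $g(\frac12)=1-2\ln2<0$. An extreme
split keeps the frequency and displaces the oscillation by $g(0)=1$, while damping
it only by a power of the frequency. Since $\ln 2$ is irrational, the two moves
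together bring high frequencies close to every point. The main difficulty is to
show that these contributions do not cancel.

Section~\ref{S:delay} converts~\eqref{fix} into a delay equation, following
Zacharovas. Section~\ref{S:smooth} proves smoothness up to the boundary.
Section~\ref{S:lower} contains the lower bounds that exclude cancellation, and
Section~\ref{S:boundary} deduces the natural boundary.

Fill and Janson asked what can be said about the sign changes of the derivatives
of $f$ \cite[Remark~1.1(b)]{FJ1}. For a normal or stable density the $N$th
derivative has exactly $N$ sign changes; see~\cite{Kw}. We show in
Section~\ref{S:signs} that $f^{(N)}$ has $N^{2+o(1)}$ of them in $[0,N]$.

Section~\ref{S:numerics} takes up the problem, discussed in~\cite{DFN} and
\cite[Section~6]{FJ2}, of calculating $f$ with guaranteed accuracy. The scheme
in~\cite{DFN} takes time exponential in the number of digits. We show that polynomial time
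suffices, and we obtain an exact sampler with polynomial expected running time.

\begin{remark}
Fill and Janson also asked whether $f$ is unimodal or log-concave. We do not settle
this, and we give only bounds for the value of~$\beta$.
\end{remark}

Throughout, $C$ and $c$ are positive constants that may change from line to line.

\section{A delay equation}\label{S:delay}

Define
\begin{equation}\label{H}
a(t):=\phi(-t)\,t^{-2it}\quad(t>0),\qquad
H(z):=\int_0^\infty a(t)e^{izt}\,dt\quad(\Im z>-\beta).
\end{equation}
Up to a change of variable, this transform, its delay equation and its analytic
continuation are the tools of Zacharovas~\cite{Zach}. We include proofs because
we need particular bounds.

\begin{theorem}\label{T:H}
We have $1/49<\beta\le\pi-\pi/(2\ln2)<0.876$. The function $H$ extends to a
nonconstant entire function, and
\begin{align}
H'(z)&=iH(z-1)^2,\label{delay}\\
|H(z)|&\le\exp\bigl(1+C2^{\Re z}\bigr)&&(z\in\CC),\label{growth}\\
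|H(z)|&\le C/|\Re z|&&(\Re z<0),\label{left}\\
|H(z)|&\le 8/(\Im z+\beta)&&(\Im z>-\beta),\label{apriori}\\
H(x+ib)&\sim i/x&&(x\to+\infty,\ b>0\text{ fixed}).\label{asymp}
\end{align}
\end{theorem}

\begin{proof}
Conditioning on $U$ in~\eqref{fix} gives
\begin{equation}\label{S}
\phi(t)=(S\phi)(t):=\int_0^1\phi(ut)\,\phi((1-u)t)\,e^{itg(u)}\,du .
\end{equation}
The substitution $s=ut$ turns this into
\begin{equation}\label{conv}
t\,a(t)=e^{-it}\int_0^ta(s)a(t-s)\,ds .
\end{equation}
The numbers $m_k:=\int_0^\infty t^k|\phi(t)|\,dt$ are finite, and $m_0<15.3\pi<49$,
by~\cite[Section~3]{FJ1}. By~\eqref{conv},
$m_{k+1}\le\sum_j\binom kjm_jm_{k-j}$, so that
\begin{equation}\label{mk}
m_k\le k!\,m_0^{k+1}.
\end{equation}
Hence $\beta\ge1/m_0$. Transforming~\eqref{conv} gives~\eqref{delay}.

Janson~\cite[Lemma~5.1]{Janson} proved that
\[
\psi(-t)\le\exp(\kappa t\ln t+Ct+1)\quad(t>0),\qquad \kappa:=2-1/\ln2 .
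\]
Therefore
\[
\Phi(s):=\int_0^\infty\psi(-\tau)\,\tau^{-2\tau}e^{s\tau}\,d\tau
\]
has an integrand bounded by $\exp(1+\tau(\Re s+C-\log_2\tau))$. So $\Phi$ is entire
and satisfies~\eqref{left}. It also satisfies~\eqref{growth}, because
$\max_\tau\tau(b-\log_2\tau)=2^b/(e\ln2)$. It is positive on $\RR$ and tends to $0$
at $-\infty$, so it is not constant.

In the first quadrant, Janson's bound and $|\psi(-\tau)|\le\psi(-\Re\tau)$ give
$|\psi(-\tau)\tau^{-2\tau}|\le Ce^{C|\tau|}$. When $-\Re s$ and $\Im s$ are large,
we may thus turn the path of integration to $\tau=it$. Since
$(it)^{-2it}=t^{-2it}e^{\pi t}$, we obtain
\[
H(z)=-i\,\Phi(z+i\pi).
\]
This continues $H$ and proves \eqref{growth} and~\eqref{left}.

For $b<\beta$, the function $\Phi$ is bounded on $\Im s\ge\pi-b$, and by reflection
on $\Im s\le b-\pi$. If $\beta>\pi-\pi/(2\ln2)$, it is therefore bounded outside a
horizontal strip of width less than $\pi/\ln2$. By~\eqref{growth} and the
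Phragm\'en--Lindel\"of theorem it is then bounded everywhere, a contradiction.

For $y>0$ let $B(y):=\sup\{|H(z)|:\Im z\ge y-\beta\}<\infty$. Cauchy's estimate
and~\eqref{delay} give $B(y)^2\le B(y-\eta)/\eta$ for $0<\eta<y$. Put
$\eta_j:=2^{-j-2}y$ and $b_j:=\frac12\eta_jB(y-\sum_{0\le l<j}\eta_l)$. Then
$b_{j+1}\ge b_j^2$, while $b_j\le\eta_jB(y/2)\to0$. Hence $b_0<1$, which
is~\eqref{apriori}.

Finally, $a(t)e^{-bt}$ has an integrable derivative and tends to $1$ at $0$. An
integration by parts and the Riemann--Lebesgue lemma give~\eqref{asymp}.
\end{proof}

We also record that for every $b<\beta$ there is $C_b$ such that
\begin{equation}\label{fdecay}
|f^{(d)}(z)|\le\frac{C_b^{d+1}\,d!}{1+|z|^2},\qquad|\Im z|\le b,\quad d\ge0 .
\end{equation}
Indeed, $f$ is bounded in a wider strip and decays faster than any power on $\RR$.
The two-constants theorem~\cite{Ransford} gives the case $d=0$, and Cauchy's
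estimates give the rest.

\section{Smoothness up to the boundary}\label{S:smooth}

\begin{theorem}\label{T:smooth}
The density $f$ and all its derivatives extend continuously to the closed strip
$|\Im z|\le\beta$.
\end{theorem}

We study $H$ on a row of unit discs tangent to the line $\Im z=-\beta$. For a
parameter $x_*\in[0,1]$, let
\begin{equation}\label{hn}
h_n(w):=H\bigl(x_*+n-i\beta+i(1-w)\bigr)=\sum_{k\ge0}c_n(k)w^k .
\end{equation}
All estimates in this section are uniform in $x_*$. By \eqref{delay}
and~\eqref{asymp},
\begin{equation}\label{rec}
h_{n+1}'=h_n^2,\qquad c_n(0)\sim i/n .
\end{equation}
(With $h_n(0)=1$, the same recursion governs the height of a random binary search
tree; see Drmota~\cite{Drmota}.) Fix $n_0$ such that $|c_n(0)|\le2/n\le1/16$ for
$n\ge n_0$.

For an entire function $V$ and real $y$, write
$\|V\|_y:=\max_{|w|\le e^{-y}}|V(w)|$, and put $M_n(y):=\|h_n\|_y$. By the
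three-circles theorem, $\ln M_n$ is convex; it is also strictly decreasing. For
fixed $y>0$, the Riemann--Lebesgue lemma shows that $M_n(y)\to0$. From
\eqref{apriori} and~\eqref{rec},
\begin{gather}
M_n(y)\le16/y\qquad(0<y\le1),\label{M1}\\
\|h_{n+1}-c_{n+1}(0)\|_y\le\int_y^\infty M_n(v)^2e^{-v}\,dv .\label{M2}
\end{gather}
Suppose that $n\ge n_0$, $e^{-y}\le2$ and $M_n(y)\le\frac13$. Then~\eqref{M2} gives
$M_{n+1}(y)\le\frac2{n+1}+\frac23M_n(y)\le\frac13$. By induction, under the same
assumptions,
\begin{equation}\label{persist}
M_{n+j}(y)\le\frac C{n+j}+\Bigl(\frac23\Bigr)^j,\qquad j\ge0 .
\end{equation}

The next lemma shows that each step nearly halves the distance from the unit circle
to the disc on which $h_n$ is small.

\begin{lemma}\label{L:half}
Let $n\ge n_0$, let $y>0$ be sufficiently small, and put $L:=\ln(1/y)$. If
$M_n(y)\le\frac14$, then
\begin{gather}
\ln M_n(\theta y)\le(1-\theta)(L+\ln L+C),\qquad 1/L\le\theta\le1,\label{chord}\\
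M_{n+1}\bigl(\tfrac12y(1+C/L)\bigr)\le\tfrac14 .\label{half}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{M1}, $4M_n(y/L)\le64L/y$. Convexity gives, for $1/L\le\theta\le1$,
\[
4M_n(\theta y)\le e^{(1-\theta)\nu},\qquad
\nu:=\frac{\ln(64L/y)}{1-1/L}=L+\ln L+O(1).
\]
This proves~\eqref{chord}. Splitting the integral in~\eqref{M2} at $y$, we get
\[
M_{n+1}(\theta y)\le\frac1{16}+\frac1{16}+\frac y{32\nu}\,e^{2(1-\theta)\nu}.
\]
The right side equals $5/32$ when $1-\theta=(L+\ln\nu)/(2\nu)=\frac12+O(1/L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
Since $e^{-2/3}>\frac12$, iteration of~\eqref{half} from a small fixed $y$ gives
$M_n(Ce^{-2n/3})\le\frac14$ for all large $n$. Take $T$ large and $w=1-1/T$
in~\eqref{hn}, and let $x_*$ vary. We see that on the line $\Im\zeta=1/T-\beta$ we
have $|H(\zeta)|\le\frac14$ whenever $\Re\zeta\ge\frac32\ln T+C$.

By~\eqref{delay}, $H^{(p)}(\zeta)$ is a polynomial of degree $p+1$ in
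$H(\zeta-1),\dots,H(\zeta-p)$. So on that line, for fixed $p\ge1$ and large $T$,
\begin{equation}\label{Hp}
H^{(p)}(\zeta)=O(T^{p+1}),\qquad\text{and}\qquad
H^{(p)}(\zeta)=O(1)\ \text{ if }\Re\zeta\ge\tfrac74\ln T .
\end{equation}

By symmetry we need only treat the lower edge of the strip. We have
\[
2\pi f(z)=\int_0^\infty a(t)t^{2it}e^{izt}\,dt+\int_0^\infty\phi(t)e^{-izt}\,dt,
\]
and the second integral is analytic for $\Im z<\beta$. A smooth dyadic partition of
unity writes the first as an entire function plus the sum, over $T=2,4,8,\dots$, of
\[
f_T(z):=\int\chi(t/T)\,a(t)\,t^{2it}e^{izt}\,dt,
\]
where $\chi$ is smooth and supported in $[\frac12,2]$. By Fourier inversion,
\begin{gather*}
f_T^{(d)}(z)=\int_{\Im\zeta=1/T-\beta}H^{(p)}(\zeta)\,\Psi(\zeta-z)\,d\zeta,\\
\Psi(v):=\frac1{2\pi}\int\chi(t/T)\,(it)^{d-p}\,t^{2it}e^{-ivt}\,dt .
\end{gather*}

Take $p=d+2$, and let $z$ range over a compact subset of $\{\Im z\ge-\beta\}$. Then
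$v=\zeta-z$ has $\Im v\le1/T$. Hence the $j$th derivative of $e^{t\Im v}$ is
$O(T^{-j})$ on $[T/2,2T]$, and $\Psi(v)=O(1/T)$. By~\eqref{Hp}, the range
$\frac74\ln T\le\Re\zeta\le3\ln T$ contributes $O(T^{-1}\ln T)$ to $f_T^{(d)}(z)$.

Outside this range, the phase $2t\ln t-t\Re v$ has first derivative at least
$c(1+|\Re\zeta|)$ in modulus. Its $j$th derivative is $O(T^{1-j})$ for $j\ge2$.
Repeated integration by parts gives $\Psi(v)=O\bigl(T^{-p-2}(1+|\Re\zeta|)^{-2}\bigr)$
there. Altogether $f_T^{(d)}(z)=O(T^{-1}\ln T)$, so $\sum_Tf_T^{(d)}$ converges
uniformly on the compact set.
\end{proof}

\section{Lower bounds for the Taylor coefficients}\label{S:lower}

We now show that the functions $h_j$ have coefficients that are not exponentially
small, at places that we can locate accurately.

\begin{theorem}\label{T:coef}
There exist $x_*\in[0,1]$, numbers $T_n=2^{n+o(n)}$ and an infinite set $\cN$ of
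positive integers with the following properties.
\begin{enumerate}
\item[\rm(i)] The ratio of consecutive elements of $\cN$ tends to $1$.
\item[\rm(ii)] Modulo $1$, every real number is a limit point of
$(2\ln T_n)_{n\in\cN}$.
\item[\rm(iii)] Let $0<\eps\le1/20$, let $n\in\cN$ be sufficiently large, and put
$T=T_n$. For the integers $j$ with $\frac54n\le j\le T^{1-3\eps}$ there are integers
$k_j$ such that $\frac12\le k_{j+1}/k_j\le2$ and
\[
2Te^{-2\eps}(n/j)^\eps\le k_j\le2Te^{\eps},\qquad|c_j(k_j)|\ge T^{-2j}.
\]
\end{enumerate}
\end{theorem}

The proof has three steps. We find indices $n$ at which Lemma~\ref{L:half} is
sharp. We then show that sharpness forces a large coefficient near $2T_n$. Finally,
we follow that coefficient through the recursion.

\subsection{The choice of $x_*$ and $\cN$}

\begin{lemma}\label{L:xstar}
There is $x_*\in[0,1]$ such that $M_n(0)\ge\frac13$ for all $n\ge n_0$.
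\end{lemma}

\begin{proof}
Otherwise each $x_*$ has an $n\ge n_0$ with $M_n(0)<\frac13$. This inequality
persists if we move $x_*$ slightly and replace $0$ by a small negative number. By
compactness and~\eqref{persist}, there is $\eta>0$ such that $h_n(w)=O(1/n)$
uniformly in $x_*$ and $|w|\le1+\eta$. Take $w$ real and use~\eqref{left}. We obtain
$H(z)=O(1/(1+|z|))$ for $-\beta-\eta\le\Im z\le0$.

By~\eqref{delay} and Fourier inversion,
\[
t\,a(t)=\frac1{2\pi}\int_{\RR}H(z-1)^2e^{-izt}\,dz .
\]
Moving the line of integration to $\Im z=-\beta-\eta$ gives
$t|\phi(t)|\le Ce^{-(\beta+\eta)t}$. This contradicts~\eqref{beta}.
\end{proof}

We fix this $x_*$ for the rest of the paper. For large $n$, define $y_n$, $L_n$ and
$T_n$ by
\[
M_n(y_n)=\tfrac14,\qquad L_n:=\ln(1/y_n),\qquad T_n:=L_n/y_n .
\]
Then $y_n>0$ and $y_n\to0$.

\begin{lemma}\label{L:good}
We have $L_n=n\ln2+O(\ln n)$. There is a set $\cN$ satisfying {\rm(i)} and
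{\rm(ii)} along which $y_{n+1}/y_n\to\frac12$.
\end{lemma}

\begin{proof}
By~\eqref{growth}, $\ln M_n(-1)\le C2^n$. Comparing the slopes of the convex
function $\ln M_n$ over $[-1,0]$ and $[0,y_n]$ gives $\ln(4/3)/y_n\le C2^n$. Thus
$L_n\le n\ln2+C$.

On the other hand, \eqref{half} gives $L_{n+1}\ge L_n+\ln2-C/L_n$. In particular
$L_n\ge n/2$ for large $n$. For a suitable constant $C_1$, the sequence
\[
\sigma_n:=L_n-n\ln2+C_1\ln n
\]
is therefore eventually nondecreasing, and it is $O(\ln n)$. This proves the first
claim.

For each large integer $N$, consider $\lfloor N^{1/4}\rfloor$ adjacent intervals of
length $\lfloor N^{1/2}\rfloor$, the first starting at $N$. On one of them, say
$B_N$, the sequence $\sigma_n$ increases by $O(N^{-1/4}\ln N)$. Hence both
$L_n-n\ln2$ and $\ln T_n-n\ln2$ vary by $o(1)$ on $B_N$. Let $\cN$ be the union
over $N$ of the sets of integers in $B_N$ other than its right endpoint.

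Then (i) holds, and $y_{n+1}/y_n\to\frac12$ along $\cN$. On $B_N$ the numbers
$2\ln T_n$ form, up to $o(1)$, an arithmetic progression of growing length with the
irrational difference $2\ln2$. This gives~(ii).
\end{proof}

\subsection{A large coefficient}

In the rest of this section $n\to\infty$ through $\cN$, and we write $L=L_n$ and
$T=T_n$.

\begin{lemma}\label{L:linear}
For fixed $\theta\in(\frac12,1)$ we have $\ln M_n(\theta y_n)=(1-\theta+o(1))L$.
\end{lemma}

\begin{proof}
The function $v_n(\theta):=L^{-1}\ln M_n(\theta y_n)-(1-\theta)$ is convex.
By~\eqref{chord}, it is at most $o(1)$ on $[\frac14,1]$. By~\eqref{M2},
\[
\tfrac14=M_{n+1}(y_{n+1})\le\tfrac1{16}+\tfrac1{16}+y_nM_n(y_{n+1})^2 .
\]
So $v_n(\theta_n)\ge-o(1)$ at the point $\theta_n:=y_{n+1}/y_n\to\frac12$. Writing
$\theta_n$ as a convex combination of $\frac14$ and $\theta$, we get
$v_n(\theta)\ge-o(1)$.
\end{proof}

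As in Wiman--Valiron theory, the slope of $\ln M_n$ indicates which coefficients
dominate. Put
\[
r:=e^{-3y_n/4},\qquad\gamma_j(l):=|c_j(l)|\,r^l .
\]

\begin{lemma}\label{L:start}
Fix $0<\eps\le1/20$ and an integer $q\ge2$, and let $m:=n+q$. For large $n\in\cN$:
\begin{enumerate}
\item[\rm(a)] $\sum_{l\ge1}\gamma_m(l)\le2/m^2$;
\item[\rm(b)] $l^q\gamma_m(l)\le T$ for all $l\ge1$;
\item[\rm(c)] $k^q\gamma_m(k)\ge1/T$ for some $k\in[(2-\eps)T,(2+\eps)T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the disc $|w|\le e^{-2y_n/3}$, and let $n':=\lfloor n/2\rfloor$.
By~\eqref{persist}, $M_n(y_{n'})=O(1/n)$. Splitting at $y_n$ and $y_{n'}$ and using
Lemma~\ref{L:linear}, we find
\[
\int_{2y_n/3}^\infty M_n(v)^2e^{-v}\,dv\le y_n^{1/3+o(1)}+y_{n'}+O(n^{-2})=O(n^{-2}).
\]
By~\eqref{M2} and induction, for every fixed $j\ge1$,
\begin{equation}\label{flat}
h_{n+j}=c_{n+j}(0)+O(n^{-2})=(i+o(1))/n\qquad\text{uniformly on }D .
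\end{equation}
In particular $|h_m'|=|h_{m-1}|^2=(1+o(1))m^{-2}$ on $D$. The Cauchy--Schwarz
inequality and Parseval's identity now give (a), since $(\sum l^{-2})^{1/2}<2$.

We claim that for each fixed $j\ge1$, uniformly on $D$,
\[
h_{n+j}^{(p)}=O(1)\quad(0\le p<j),\qquad
h_{n+j}^{(j)}=2^{j-1}h_n^2\,h_{n+1}\cdots h_{n+j-1}+O(1).
\]
For $j=1$ this follows from \eqref{rec} and~\eqref{flat}. The induction step is
Leibniz's rule applied to $h_{n+j+1}^{(p+1)}=(h_{n+j}^2)^{(p)}$. Now let
\[
V(w):=w^qh_m^{(q)}(w)=\sum_{l\ge q}l(l-1)\cdots(l-q+1)\,c_m(l)\,w^l .
\]
The claim, \eqref{flat} and Lemma~\ref{L:linear} yield
\begin{equation}\label{V}
\ln\|V\|_{\theta y_n}=(2-2\theta+o(1))L,\qquad\theta=\tfrac23,\ \tfrac34,\ \tfrac56 .
\end{equation}
Cauchy's estimate with $\theta=\frac34$ gives (b) for $l\ge q$, and (a) gives it for
$l<q$.

Write $V=V_-+V_0+V_+$, where $V_-$ collects the terms of degree less than
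$(2-\eps)T$ and $V_+$ those of degree greater than $(2+\eps)T$. The standard bound
for the Dirichlet kernel gives $\|V_\pm\|_y\le C(\ln T)\|V\|_y$ for all $y$. Since
$Ty_n=L$, the maximum principle gives
\begin{align*}
\|V_-\|_{3y_n/4}&\le e^{(2-\eps)L/12}\,\|V_-\|_{5y_n/6},\\
\|V_+\|_{3y_n/4}&\le e^{-(2+\eps)L/12}\,\|V_+\|_{2y_n/3}.
\end{align*}
By~\eqref{V}, both are at most $\exp((\frac12-\frac\eps{12}+o(1))L)$, which is
$o(\|V\|_{3y_n/4})$. Hence $\|V_0\|_{3y_n/4}\ge1$. As $V_0$ has at most $T$ terms,
(c) follows.
\end{proof}

\subsection{Following the coefficient}

\begin{proof}[Proof of Theorem~\ref{T:coef}]
Only (iii) remains. Fix an integer $q>5+4/\eps$, let $m=n+q$, and put
\[
A:=2+33/\eps,\qquad K:=T^{1-2\eps},\qquad p_j:=q+2\eps^{-1}\ln T+A(j-m).
\]
We consider $m\le j\le T^{1-3\eps}+1$, so that $p_j=o(K)$ uniformly. In terms of
coefficients, \eqref{rec} reads
\begin{equation}\label{crec}
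(l+1)\,c_{j+1}(l+1)=\sum_{s=0}^lc_j(s)\,c_j(l-s).
\end{equation}
We shall show that, at suitable $l$, the two terms $s=0$ and $s=l$ dominate.

\smallskip
\emph{Step 1: a weighted norm.} Let $\omega_j(s):=\exp(p_j\min(2s/K,1))$. We claim
that
\begin{equation}\label{W}
W_j:=\sum_{s\ge1}\omega_j(s)\gamma_j(s)\le15/j^2 .
\end{equation}
For $j=m$, the terms with $s\le K/p_m$ contribute at most $2e^2/m^2$, by
Lemma~\ref{L:start}(a). The other terms have $s>T^{1/2}$. By
Lemma~\ref{L:start}(b) they contribute
$O(e^{p_m}T^{1-(q-1)/2})=O(1/T)$. Since $2e^2<15$, \eqref{W} holds for $j=m$.

The weights satisfy $\omega_j(s+s')\le\omega_j(s)\omega_j(s')$,
$\omega_{j+1}(1)\le2$ and $\omega_{j+1}(l+1)\le2e^A\omega_j(l)$. So~\eqref{crec}
gives
\[
W_{j+1}\le2\gamma_j(0)^2+2e^A\bigl(2\gamma_j(0)W_j+W_j^2\bigr).
\]
Since $\gamma_j(0)\sim1/j$ and $m$ is large, \eqref{W} follows by induction.

\smallskip
\emph{Step 2: records.} Call $k$ a \emph{record at time} $j$ if
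$l^{p_j}\gamma_j(l)\le k^{p_j}\gamma_j(k)$ for $1\le l\le k$. Take $k$ from
Lemma~\ref{L:start}(c), and let $k_m$ maximize $l^{p_m}\gamma_m(l)$ over
$1\le l\le k$. Parts (b) and (c) of that lemma give $(k/k_m)^{p_m-q}\le T^2$, that
is, $k_m\ge e^{-\eps}k$. Hence
\begin{equation}\label{km}
2Te^{-2\eps}\le k_m\le(2+\eps)T,\qquad\gamma_m(k_m)\ge\gamma_m(k)\ge T^{-q-2}.
\end{equation}
Recursively, let $k_{j+1}$ maximize $l^{p_{j+1}}\gamma_{j+1}(l)$ over
$1\le l\le k_j+1$. Each $k_j$ is a record at time $j$. We prove by induction that
\begin{equation}\label{step}
\Bigl(\frac j{j+1}\Bigr)^\eps k_j\le k_{j+1}\le k_j+1,\qquad
\gamma_{j+1}(k_{j+1})\ge T^{-2}\gamma_j(k_j).
\end{equation}
Since $r<1$, \eqref{km} and~\eqref{step} imply (iii).

\smallskip
\emph{Step 3: the induction.} Assume~\eqref{step} at all earlier times, and write
$k=k_j$ and $G=\gamma_j(k)$. Then
\[
T^{1-\eps}\le k\le2Te^\eps,\qquad G\ge T^{-q-2-2(j-m)} .
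\]
Let $K\le l\le k$ and $1\le s\le l/2$. Since $k$ is a record, and
$l/(l-s)\le e^{2s/l}$,
\[
\gamma_j(l-s)\le\Bigl(\frac k{l-s}\Bigr)^{p_j}G\le\omega_j(s)\,(k/l)^{p_j}G .
\]
Put $b:=2r\gamma_j(0)$ and $\eta:=W_j/\gamma_j(0)\le16/j$. Separating the terms
$s=0$ and $s=l$ in~\eqref{crec}, and using symmetry for the others, we obtain
\[
\bigl|(l+1)\gamma_{j+1}(l+1)-b\,\gamma_j(l)\bigr|\le\eta\,b\,(k/l)^{p_j}G .
\]
In particular,
\begin{align}
\gamma_{j+1}(k+1)&\ge\frac{(1-\eta)bG}{k+1}\ge T^{-2}G,\label{low}\\
\gamma_{j+1}(l+1)&\le\frac{(1+\eta)bG}{l+1}\Bigl(\frac kl\Bigr)^{p_j},
\qquad K\le l\le k .\label{up}
\end{align}
Since $k_{j+1}\le k+1$ is a maximizer,
$\gamma_{j+1}(k_{j+1})\ge\gamma_{j+1}(k+1)$. So~\eqref{low} proves the last
inequality in~\eqref{step}.

Write $k_{j+1}=l+1$. If $l<K$, then $\gamma_{j+1}(l+1)\le1$ by~\eqref{W}, and
\[
\Bigl(\frac{l+1}{k+1}\Bigr)^{p_{j+1}}\gamma_{j+1}(l+1)\le T^{-\eps p_{j+1}/2}
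<T^{-q-2-2(j+1-m)}\le\gamma_{j+1}(k+1).
\]
This contradicts maximality, so $K\le l\le k$. Now maximality, \eqref{low}
and~\eqref{up} give
\[
\Bigl(\frac{k+1}{l+1}\Bigr)^{A-1}\le\frac{1+\eta}{1-\eta}
\Bigl(\frac{(l+1)k}{l(k+1)}\Bigr)^{p_j}.
\]
We have $p_j\le K$ and
\[
\ln\frac{(l+1)k}{l(k+1)}=\int_l^k\frac{dx}{x(x+1)}\le\frac1K\ln\frac{k+1}{l+1}.
\]
Therefore
\[
\Bigl(\frac{k+1}{l+1}\Bigr)^{A-2}\le\frac{1+\eta}{1-\eta}\le\Bigl(1+\frac1j\Bigr)^{33}.
\]
As $A-2=33/\eps$, this proves the first inequality in~\eqref{step}.
\end{proof}

\section{The natural boundary}\label{S:boundary}

\begin{theorem}\label{T:main}
The density $f$ cannot be continued analytically from the strip $|\Im z|<\beta$ to a
neighborhood of any point of its boundary.
\end{theorem}

We first express the coefficients $c_j(k)$ in terms of $f$. By \eqref{H}
and~\eqref{hn},
\[
c_j(k)=\frac1{k!}\int_0^\infty t^k\,\phi(-t)\,t^{-2it}\,e^{(i(x_*+j)+\beta-1)t}\,dt .
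\]
Let $0\le d\le k/2$. By~\eqref{fdecay},
$(it)^d\phi(-t)=\int_\Gamma f^{(d)}(z)e^{-izt}\,dz$. Here $\Gamma$ may be any
horizontal line in $-\beta<\Im z\le0$. A bounded part of it may also be pushed
downward through any region to which $f$ can be continued. We insert this formula
and substitute $t=k\tau$. Fubini's theorem applies because $\beta<1$, and the result is
\begin{equation}\label{repr}
c_j(k)=i^{-d}\,\frac{k^{k+1-d}e^{-k}}{k!}\int_\Gamma f^{(d)}(z)\,
I_d\bigl(z+i\beta-\xi(j,k)\bigr)\,dz,
\end{equation}
where
\begin{gather*}
\xi(j,k):=x_*+j-2\ln k-2,\qquad
I_d(\zeta):=\int_0^\infty\tau^{-d}e^{k(P(\tau)-i\zeta\tau)}\,d\tau,\\
P(\tau):=\ln\tau+1-\tau+2i\tau(1-\ln\tau).
\end{gather*}
Note that $k^{k+1}e^{-k}/k!\le\sqrt k$, that $P'(1)=0$, and that $\Re P(\tau)<0$ for
positive $\tau\ne1$. Also,
\begin{equation}\label{re}
\Re(-i\zeta\tau)=\Re\zeta\,\Im\tau+\Im\zeta\,\Re\tau .
\end{equation}
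The next lemma says that $c_j(k)$ tests the boundary of the strip at the abscissa
$\xi(j,k)$.

\begin{lemma}\label{L:test}
Let $x_0\in\RR$, and suppose that $f$ continues analytically to the disc
$|z-(x_0-i\beta)|<3\delta$. Then there are constants $C,c>0$ such that
$|c_j(k)|\le Ce^{-ck}$ whenever $|\xi(j,k)-x_0|\le\delta$.
\end{lemma}

\begin{proof}
We use~\eqref{repr} with $d=0$. Let $0<\eta<\min(\delta,\beta)$ be chosen below. The
contour $\Gamma$ follows $\Im z=\eta-\beta$ for $|\Re z-x_0|\ge2\delta$ and
$\Im z=-\delta-\beta$ for $|\Re z-x_0|\le2\delta$, with two vertical segments joining
these parts. Put $\zeta=z+i\beta-\xi(j,k)$.

On the lowest part $\Im\zeta=-\delta$, so
\[
|I_0(\zeta)|\le\int_0^\infty\bigl(\tau e^{1-(1+\delta)\tau}\bigr)^k\,d\tau
=\frac{k!\,e^k}{k^{k+1}}\,(1+\delta)^{-k-1}.
\]

On the rest of $\Gamma$ we have $|\Re\zeta|\ge\delta$ and $\Im\zeta\le\eta$. Choose a
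small disc about $\tau=1$ on which $|P'|\le\delta/2$. In the path of integration for
$I_0$, replace the diameter of this disc by the semicircle on which
$\Re\zeta\,\Im\tau\le0$. By~\eqref{re}, along the new path,
\[
\Re\bigl(P(\tau)-i\zeta\tau\bigr)\le\Re P(\Re\tau)-\tfrac12\delta|\Im\tau|+\eta\Re\tau .
\]
Since the path avoids $1$, the sum of the first two terms is at most
$-2c_1(1+|\tau|)$, for some $c_1>0$ depending only on $\delta$. Taking $\eta\le c_1$
gives $|I_0(\zeta)|\le Ce^{-c_1k}$. As $f$ is integrable on $\Gamma$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $f(\bar z)=\overline{f(z)}$, it suffices to show that the hypothesis of
Lemma~\ref{L:test} is impossible. Suppose that it holds, and let
$\eps:=\min(\delta/7,1/20)$. By Theorem~\ref{T:coef}(ii), there are $n\to\infty$ in
$\cN$ and integers $j=j(n)$ such that
\[
x_*+j-2\ln(2T_n)-2\to x_0 .
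\]
Then $j/n\to2\ln2\in(\frac54,2)$, so Theorem~\ref{T:coef}(iii) applies. It gives
$|\ln(k_j/(2T_n))|\le3\eps$. Hence $|\xi(j,k_j)-x_0|\le\delta$ for large $n$, and
\[
T_n^{-4n}\le|c_j(k_j)|\le Ce^{-cT_n}.
\]
This is false for large $n$, because $T_n=2^{n+o(n)}$.
\end{proof}

A smooth solution of an analytic differential equation must be analytic somewhere.
This classical observation combines with Theorems \ref{T:smooth} and~\ref{T:main}
as follows.

\begin{corollary}\label{C:ADE}
There is no nonzero entire function $Q$ on $\CC^{m+2}$, $m\ge0$, such that
\[
Q\bigl(x,f(x),f'(x),\dots,f^{(m)}(x)\bigr)=0
\]
on a real interval. In particular, $f$ satisfies no algebraic differential equation.
The same holds for $F$.
\end{corollary}

\begin{proof}
Suppose that $Q$ exists, with $m$ minimal. The equation then holds throughout the
strip. Let $\partial$ denote differentiation in the last variable.

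Suppose that every $\partial^jQ$ vanishes identically along $(z,f,\dots,f^{(m)})$.
Then $Q(z,f,\dots,f^{(m-1)},u)=0$ for every constant $u$. For $m=0$ this means
$Q=0$, and for $m\ge1$ a suitable $u$ contradicts minimality. So, replacing $Q$ by
some $\partial^jQ$, we may assume that $(\partial Q)(z,f,\dots,f^{(m)})$ is not
identically zero.

This function is analytic in the strip and continuous on its closure, by
Theorem~\ref{T:smooth}. By the reflection principle it is nonzero at some boundary
point $z_0$. Near $z_0$, the implicit function theorem puts the equation in the form
$f^{(m)}=R(z,f,\dots,f^{(m-1)})$ with $R$ holomorphic. This equation has a solution,
holomorphic in a disc about $z_0$, with the same initial values at $z_0$ as $f$ (for
$m=0$, the function $R$ itself). By uniqueness along segments from $z_0$ into the
strip, that solution continues $f$. This contradicts Theorem~\ref{T:main}.

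Both theorems hold for the primitive $F$ as well, so the same proof applies to it.
\end{proof}

\begin{remark}\label{R:closed}
Consider the analytic germs that can be continued along every path avoiding some
countable set. This class contains all functions meromorphic in $\CC$, among them
the exponential, gamma, zeta and elliptic functions.
Khovanskii~\cite[Chapter~5]{Khov} proves that it is closed under arithmetic
operations, composition, differentiation, indefinite integration, and the solution of
algebraic equations and of linear differential equations. By Theorem~\ref{T:main}, it
contains neither $f$ nor $F$. This is the sense in which they have no closed form.
\end{remark}

\section{Sign changes of the derivatives}\label{S:signs}

\begin{theorem}\label{T:signs}
As $N\to\infty$, the number of sign changes of $f^{(N)}$ in $[0,N]$ is
$N^{2+o(1)}$. So is the number of its zeros there, counted with multiplicity.
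\end{theorem}

We use two lemmas. The first passes from a large coefficient to a large derivative.

\begin{lemma}\label{L:large}
There are constants $\Lambda_0,\rho>0$ with the following property. If $k$ is large,
$k/4\le d\le k/2$ and $|c_j(k)|\ge2^{-k}$, then
\begin{equation}\label{large}
|f^{(d)}(x_0-i\beta/4)|\ge\rho^d\,d!
\end{equation}
for some real $x_0$ with $|x_0-\xi(j,k)|\le\Lambda_0$.
\end{lemma}

\begin{proof}
Use~\eqref{repr} on the line $\Im z=-\beta/4$. The factor in front of the integral
has modulus at most $\sqrt k/d!$. By~\eqref{re}, the integrand of $I_d(\zeta)$ has
modulus at most $(E(\tau)e^{\Re\zeta\Im\tau})^k$, where
\[
E(\tau):=\max(1,|\tau|^{-1/2})\exp\bigl(\Re P(\tau)+\tfrac34\beta\Re\tau\bigr).
\]
On $(0,\infty)$ the function $E$ is bounded and integrable, and it tends to $0$ at
both ends. In particular $|I_d(\zeta)|\le C^k$.

Given $\sigma>0$, choose $B>1$ with $E<\sigma$ on $(0,1/B]\cup[B,\infty)$. Replace
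$[1/B,B]$ by the semicircle on this diameter on which $\Re\zeta\,\Im\tau\le0$. Near
its ends $E<\sigma$, and elsewhere on it $|\Im\tau|$ is bounded below. So there is
$\Lambda_0$ such that $|I_d(\zeta)|\le C_\sigma\sigma^k$ for
$|\Re\zeta|\ge\Lambda_0$.

By~\eqref{fdecay}, we can fix $\sigma$ so small that the range
$|\Re\zeta|\ge\Lambda_0$ contributes $O(3^{-k})$ to $c_j(k)$. The remaining range
then contributes at least $2^{-k-1}$ in modulus. Since $k\le4d$, this
gives~\eqref{large}.
\end{proof}

The second lemma passes from a large derivative to its zeros. The principle that
few sign changes force small derivatives goes back to P\'olya and
Wiener~\cite{PW}. Testing against a function with the same signs is the classical
argument for the Sturm--Hurwitz theorem.

\begin{lemma}\label{L:zeros}
For each $\rho>0$ there is $\Lambda_1$ such that the following holds for every
$\Lambda\ge\Lambda_1$ and $d\ge1$. If~\eqref{large} holds, then in
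$(x_0-\Lambda,x_0+\Lambda)$ the function $f^{(d)}$ has more than $d/2$ sign changes
and at most $C_{\rho,\Lambda}\,d$ zeros, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $G:=f^{(d)}/d!$. By~\eqref{fdecay}, $|G|\le C^d$ for $|\Im z|\le\beta/2$. Map
this strip conformally to a disc, with $x_0-i\beta/4$ going to the center. Jensen's
formula then gives the upper bound.

Suppose that there are at most $d/2$ sign changes in the interval. Let $p$ be the
monic polynomial with simple zeros at these points, and let
$v(x):=(1-(x-x_0)^2/\Lambda^2)^d$. We integrate by parts $d$ times and apply
Cauchy's estimate to $pv$ on circles of radius $\Lambda$. With integrals over the
interval, this gives
\[
\int|Gp|\,v=\frac1{d!}\Bigl|\int f\,(pv)^{(d)}\Bigr|
\le\Lambda^{-d}(3\Lambda)^{d/2}5^d\le(9\Lambda^{-1/2})^d .
\]

For $\Lambda\ge5$ we have $v\ge2^{-d}$ on $[x_0-3,x_0+3]$. By P\'olya's inequality
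for monic polynomials~\cite[Chapter~5]{Ransford}, the real set $\{|p|<1\}$ has measure at
most $4$. Markov's inequality now shows that $|G|\le(18\Lambda^{-1/2})^d$ on a
subset of $[x_0-3,x_0+3]$ of measure at least $1$.

In the strip $-\beta/2<\Im z<0$, seen from $x_0-i\beta/4$, such a subset has
harmonic measure at least some $\omega>0$ depending only on $\beta$. For
$\Lambda\ge18^2$, the two-constants theorem gives
$\rho\le C(18\Lambda^{-1/2})^\omega$. This is impossible for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:signs}]
Fix $0<\eps\le1/20$, take $n\in\cN$ large, and let $T=T_n$. For
$\frac54n\le j\le T^{1-3\eps}$, Theorem~\ref{T:coef} gives
\[
T^{1-\eps}\le k_j\le3T,\qquad|c_j(k_j)|\ge T^{-2j}\ge2^{-k_j}.
\]
Let $d_j$ be the power of $2$ in $(k_j/4,k_j/2]$. Lemma~\ref{L:large} provides a
point $x_j=\xi(j,k_j)+O(1)$ at which~\eqref{large} holds with $d=d_j$.

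Consecutive points $x_j$ differ by $O(1)$. The first is negative, because
$2\ln2>\frac54$, and the last is asymptotic to $T^{1-3\eps}$. Lemma~\ref{L:zeros}
therefore gives a constant $\Lambda$ with the following property. For every interval
$I\subset[0,\frac12T^{1-3\eps}]$ of length $\Lambda$, there is a power of two
$d(I)\in[\frac14T^{1-\eps},2T]$ such that $f^{(d(I))}$ has more than $d(I)/2$ sign
changes and at most $Cd(I)$ zeros in $I$.

For the lower bound, use Theorem~\ref{T:coef}(i) to choose $n\in\cN$ with
$T=N^{1-o(1)}\le N/2$. There are at least $cT^{1-3\eps}$ disjoint intervals $I$, and
only $O(\ln T)$ possible values of $d(I)$. So for some $d\le N$, the function
$f^{(d)}$ has at least $cT^{2-4\eps}/\ln T$ sign changes in $[0,N]$. Each further
differentiation loses at most one. Hence $f^{(N)}$ has at least $N^{2-4\eps-o(1)}$.

For the upper bound, choose $n\in\cN$ with $T^{1-3\eps}=N^{1+o(1)}\ge4N$. Now every
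$d(I)\ge N$, so by Rolle's theorem $f^{(N)}$ has at most $(C+1)d(I)$ zeros in $I$.
Covering $[0,N]$ by $O(N)$ intervals gives at most $N^{1+1/(1-3\eps)+o(1)}$ zeros.
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Numerical calculation and simulation}\label{S:numerics}

Although they have no closed form, $f$ and $F$ can be evaluated quickly. We combine
the iteration of Fill and Janson~\cite{FJ2} with the exponential decay of $\phi$,
and we replace each iterate by a polynomial. We do not try to optimize the
exponents.

\begin{theorem}\label{T:compute}
Given a rational $x$ and a positive integer $N$, the numbers $f(x)$ and $F(x)$ can
be computed with error at most $2^{-N}$ in a number of bit operations polynomial in
$N$ and the length of $x$.
\end{theorem}

\begin{proof}
We may assume that $N$ is large. Let $\phi_0:=1$ and $\phi_{n+1}:=S\phi_n$, with $S$
as in~\eqref{S}. By \cite[Section~3 and Theorem~4.1]{FJ2},
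\[
|\phi_n(t)-\phi(t)|\le|t|(2/3)^{n/2}\quad(t\in\RR),\qquad
|\phi_n(t)|\le e^{12}\quad(|\Im t|\le1),
\]
and $\psi(\pm1)\le e^{12}$. Since $|f'|\le2466$ by~\cite{FJ1}, it follows that
$f(x)$ and $\PP(|Y|\ge|x|)$ are $O(e^{-|x|/2})$. So we need only consider
$x=O(N)$.

By~\eqref{mk}, there is an explicit $T=O(N)$ with
$\int_T^\infty|\phi|\le2^{-2N}$. It suffices to find a polynomial within $2^{-2N}$
of $\phi$ on $[0,T]$. Indeed, the truncated Fourier inversion integral, and its
primitive in $x$, can then be evaluated by expanding the exponential.

Let $D:=N^4$ and $R_0:=1$. Let $R_{n+1}$ interpolate $SR_n$ at the $D+1$ Chebyshev
points of $[0,T]$, the values being computed with error at most $2^{-N^2}$. This
interpolation has norm at most $D+1$. It approximates each $\phi_n$ within
$e^{-cN^3}$, because $\phi_n$ is analytic and bounded by $e^{12}$ for $|\Im t|\le1$;
see~\cite[Chapters 8 and 15]{Tref}. So, as long as they are at most $1$, the errors
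$e_n:=\max_{[0,T]}|R_n-\phi_n|$ satisfy
\[
e_{n+1}\le(D+1)\bigl(3e_n+2^{1-N^2}\bigr).
\]
Thus $e_n\le2^{-N^2/2}$ for $n\le10N$, and $R_{10N}$ is the required polynomial.

It remains to compute a value $(SR_n)(t)$. By symmetry we integrate only over
$0<u\le\frac12$. Apart from a negligible interval at $0$, this range is the union of
$O(N^2)$ dyadic intervals $[b,2b]$. On the disc $|u-3b/2|\le b$ the integrand is
analytic. It is at most $2^{O(D)}$ there, since $R_n$ has degree at most $D$ and is bounded
by $2$ on $[0,T]$. So its Taylor polynomial of degree $O(D)$ about $3b/2$ is
accurate enough on $[b,2b]$. All these operations take polynomial time, with
polynomially many binary digits.
\end{proof}

Devroye, Fill and Neininger~\cite{DFN} gave an exact sampler for $Y$ that halts
almost surely. We can now bound the expected time.

\begin{corollary}
The variable $\lfloor2^NY\rfloor$ can be sampled exactly from fair coin tosses in
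expected time polynomial in $N$.
\end{corollary}

\begin{proof}
Let $Y=F^{-1}(U)$, and generate the digits of the uniform variable $U$ only when
they are needed. A search through the integers, followed by bisection, finds
$\lfloor2^NY\rfloor$ after $O(N+|Y|)$ comparisons of $U$ with values $F(x)$. Here $2^Nx$
is an integer and $|x|\le|Y|+1$.

Each comparison is decided by raising the precision until the two numbers are
separated. The probability that some comparison needs more than $p$ digits is at
most $\PP(|Y|>p)+O(p\,2^{N-p})$. This decays exponentially for $p\ge2N$, so the
result follows from Theorem~\ref{T:compute}.
\end{proof}

\end{document}
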